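# THE MAXIMUM LIKELIHOOD BEHRENS–FISHER PROBLEM: AN ALGORITHM OF OPTIMAL COMPLEXITY AND A MATCHING LOWER BOUND

Claude

*Autonomous unpublished manuscript*

We determine, up to absolute constants, how many convex subproblems must be solved to maximize the Gaussian likelihood globally in the multivariate Behrens–Fisher Problem. The two algorithms of Belloni and Didier reach accuracy $\varepsilon$ in $O(\varepsilon^{-2})$ and $O(\varepsilon^{-1})$ loops. We propose an algorithm that also solves one subproblem per loop, and whose number of loops is at most of order
$$\min\bigl\{d,\ \min\{R,m\}\,(1+|\log(R/m)|)\bigr\}.$$
Here $d$ is the dimension, $m=\log(\tilde N/\varepsilon)$, $\tilde N=N_1N_2/(N_1+N_2)$, and $R=\exp(LR/4\tilde N)$ is a function of the Likelihood Ratio statistic. Under the null hypothesis, with samples of size at least about $2d$, the expected number of loops is $O(\log\log(\tilde N/\varepsilon))$, whatever the dimension and the covariances.

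We then prove a lower bound of the same order for every deterministic algorithm built on these subproblems. It holds jointly in the dimension, the sample sizes, the accuracy and the separation of the samples.

*AMS subject classification.* 62H15, 90C26, 65Y20.
*Key words and phrases.* Behrens–Fisher Problem, Likelihood Ratio Test, global optimization, oracle complexity, complete Bernstein function.

**1. Introduction.** In its maximum likelihood form, the Behrens–Fisher Problem (BFP) is the following.

> Two independent Gaussian samples $X_1,\dots,X_{N_1}$ and $Y_1,\dots,Y_{N_2}$ in $\mathbb R^d$ have unknown and unrelated covariance matrices. Find the global maximum of their likelihood under the hypothesis that the means are equal.

The solution yields the Likelihood Ratio statistic $LR$. The difficulty is that the likelihood may be multimodal. Buot, Hoşten and Richards [5] showed that the likelihood equations have almost surely $2d+1$ complex solutions, several of which can be real. Drton [6] analyzed the univariate case.

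Belloni and Didier [3] gave two algorithms with a guarantee of global optimality. Each loop of either one solves a convex problem, the Ellipsoidal Mean Estimation Problem (EMEP). Their main result (Theorem 4.1 in [3]) is that the Cutting Lines Algorithm (CLA) finds an $\varepsilon$-solution within
$$\lceil \bar U_1\bar U_2N_1N_2/(2\varepsilon^2)\rceil$$
loops, where $\bar U_1-1$ and $\bar U_2-1$ are the two squared Mahalanobis distances between the sample means. Their Discretization Algorithm (DA) takes about $N_1\log\bar U_1/(2\varepsilon)$ loops. They asked whether the CLA admits a better analysis, free of such data-dependent quantities. Gallegos and Ritter [7] later designed a parameter-free cutting plane method for the BFP. General methods for approximating convex curves (Rote [13]) or minimizing low-rank quasi-concave functions (Goyal and Ravi [9]) have guarantees polynomial in $1/\varepsilon$. We know of no earlier dimension-free bound for the BFP that is logarithmic in $1/\varepsilon$, and of no lower bound.

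This paper has two aims. The first is to give an algorithm, the Cutting Curves Algorithm (CCA), that needs $O(\min\{d,\mathcal T(R,m)\})$ loops, where
$$\mathcal T(R,m)=\min\{R,m\}\,\bigl(1+|\log(R/m)|\bigr),\qquad m=\log\frac{\tilde N}{\varepsilon},\qquad R=\exp\frac{LR}{4\tilde N},\tag{1}$$
and $\tilde N=N_1N_2/(N_1+N_2)$. One always has $R\le(\bar U_1\bar U_2)^{1/4}$. The second is to show that no deterministic algorithm based on the EMEP does better.

The strategy of the CCA has three parts:

(i) Reduce the BFP to the minimization of $\lambda^{-p}F(\lambda)$ over $\lambda>0$, where one evaluation of $F$ is one EMEP;

(ii) Bound $F$ from below by projecting both samples onto the directions found so far;

(iii) Minimize the lower bound, and solve the next EMEP at its minimizer.

The bound (1) has two regimes. For $m\le R$ it is $m\log(eR/m)$, because the likelihood can be almost flat on a long interval. For $m\ge R$ it is $R\log(em/R)$, because there can be about $R$ competing modes, each of which must be located. The gain over the CLA is not only a matter of analysis. We exhibit data on which the CLA needs at least $4^d/2-1$ loops and the CCA at most $d+1$.

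Several ideas come from earlier work. Step (i) is the parametrization used in multiplicative programming by Kuno and Konno [11]. Steps (ii) and (iii) follow the greedy subspace scheme of Kangal, Meerbergen, Mengi and Michiels [10] and Aliyev et al. [1], whose analyses give convergence and local superlinear rates. Sirković and Kressner [16] obtain exponential rates for related bounds under analytic dependence on the parameter. Blaschke products are a standard tool in rational approximation (see Beckermann and Reichel [2]). Our lower bound uses the rotation device of Nemirovsky and Yudin [12], and perturbations that vanish at earlier queries, as Brent, Winograd and Wolfe [4] do for root-finding. What is new is the global count of loops, and the family of instances showing that this count is sharp.

Section 2 introduces the function $F$ and its lower bounds. Section 3 studies the set where the likelihood is nearly maximal. Section 4 presents the CCA, bounds its complexity and compares it with the CLA. Section 5 proves the lower bound. The Appendix collects the classical facts that we use and explains how to minimize the lower bounds. We work in exact real arithmetic, and $c$, $C$ denote positive absolute constants that may change from line to line.

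**2. Dualization and the EMEP.** Let $\bar X,\bar Y$ be the sample means, and assume that $\delta=\bar X-\bar Y\neq0$ (otherwise the problem is trivial). Let $S_1,S_2$ be the sample covariance matrices with divisors $N_1,N_2$, assumed invertible. Put
$$u_1(\mu)=1+(\bar X-\mu)^TS_1^{-1}(\bar X-\mu),\qquad u_2(\mu)=1+(\bar Y-\mu)^TS_2^{-1}(\bar Y-\mu).$$
As shown in [5], the BFP amounts to minimizing
$$f(\mu)=\frac{N_1}{2}\log u_1(\mu)+\frac{N_2}{2}\log u_2(\mu).$$
The minimum $f^*$ equals $LR/2$, and $\mu$ is an *$\varepsilon$-solution* if $f(\mu)\le f^*+\varepsilon$. The EMEP consists of minimizing one of $u_1,u_2$ subject to an upper bound, or level, on the other.

We write
$$N=N_1+N_2,\quad p=N_1/N,\quad q=N_2/N,\quad \bar U_1=u_1(\bar Y),\quad \bar U_2=u_2(\bar X),\quad L=LR/\tilde N.$$
Thus $\tilde N=Npq$ and $R=e^{L/4}$. Comparing $f^*$ with $f(\bar Y)$ and $f(\bar X)$ gives
$$L=LR/N_1+LR/N_2\le\log(\bar U_1\bar U_2).\tag{2}$$
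For $R,m\ge1$, the function $\mathcal T$ increases in each argument, $\mathcal T(R,m)/R$ decreases in $R$, and
$$\log(eR)\le\mathcal T(R,m)\le\min\{m\log(eR),\,R\log(em)\}.\tag{3}$$

DEFINITION 2.1. The *dual function* of the data is
$$F(\lambda)=\min_\mu\{p\lambda\,u_1(\mu)+q\,u_2(\mu)\},\qquad\lambda>0.$$
We also set $\Phi(\lambda)=\frac N2\log(\lambda^{-p}F(\lambda))$.

LEMMA 2.1. *Let $A_1=S_1/p$, $A_2=S_2/q$ and $z(\lambda)=(A_1+\lambda A_2)^{-1}\delta$. The minimum defining $F(\lambda)$ is attained at*
$$\mu(\lambda)=\bar X-A_1z(\lambda)=\bar Y+\lambda A_2z(\lambda).$$
*There are $\nu_i\ge0$ and $\theta_i>0$ such that*
$$F(\lambda)=q+p\lambda+\lambda\delta^Tz(\lambda)=q+p\lambda+\sum_{i=1}^d\frac{\nu_i\lambda}{\lambda+\theta_i},\tag{4}$$
*and*
$$F'(\lambda)=p\,u_1(\mu(\lambda)),\qquad F(\lambda)-\lambda F'(\lambda)=q\,u_2(\mu(\lambda)).\tag{5}$$
*Moreover, $f(\mu(\lambda))\le\Phi(\lambda)$, $f^*=\min\Phi$, and all minimizers of $\Phi$ lie in $[1/\bar U_1,\bar U_2]$.*

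PROOF. The first order conditions give $\mu(\lambda)$ and the first equality in (4). Simultaneous diagonalization of $A_1$ and $A_2$ gives the second, and the envelope theorem gives (5).

By the weighted arithmetic–geometric mean inequality, $p\lambda u_1+qu_2\ge\lambda^pu_1^pu_2^q$, with equality when $\lambda=u_2/u_1$. This proves that $f(\mu(\lambda))\le\Phi(\lambda)$ and $f^*=\min\Phi$. By (5), a stationary point of $\Phi$ satisfies $\lambda=u_2(\mu(\lambda))/u_1(\mu(\lambda))$. Finally, $1\le u_i(\mu(\lambda))\le\bar U_i$ by (4) and (5). □

The vector $\mu(\lambda)$ solves the EMEP at level $u_1(\mu(\lambda))$, and $\lambda$ is a rescaled Lagrange multiplier. Evaluating $F$ therefore means solving one EMEP, indexed by its multiplier instead of its level. This takes a single linear system.

For a subspace $V\subset\mathbb R^d$, define
$$F_V(\lambda)=q+p\lambda+\lambda\max_{z\in V}\{2\delta^Tz-z^T(A_1+\lambda A_2)z\},\qquad\Phi_V(\lambda)=\frac N2\log(\lambda^{-p}F_V(\lambda)).$$

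LEMMA 2.2. *If the columns of $Z$ form a basis of $V$, then $F_V$ is the dual function of the projected samples $Z^TX_i$, $Z^TY_j$. We have $F_V\le F$. If $z(\lambda)\in V$, then $F-F_V$ has a zero of order at least two at $\lambda$.*

PROOF. The maximum equals $\delta^TZ(Z^T(A_1+\lambda A_2)Z)^{-1}Z^T\delta$, which gives the first claim. The maximum over $\mathbb R^d$ is $\delta^Tz(\lambda)$ and is attained at $z(\lambda)$. Hence $F-F_V$ is smooth and nonnegative, and it vanishes at $\lambda$ when $z(\lambda)\in V$. □

REMARK 2.1. Exchanging the two samples replaces $\Phi(\lambda)$ by $\Phi(1/\lambda)$, and $z(\lambda)$ by a multiple of $z(1/\lambda)$. The same holds for $\Phi_V$. In Section 3 and in the proof of Theorem 4.1 we may thus assume that $p\le1/2$.

**3. The geometry of the nearly optimal set.** By (4), $F$ and every $F_V$ belong to the class $\mathcal B$ of complete Bernstein functions (see Appendix A). So does $\Lambda\lambda^p$, where
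$$\Lambda=\min_\lambda\lambda^{-p}F(\lambda)=e^{pqL}.$$
Functions in $\mathcal B$ are concave on $(0,\infty)$ and analytic on $\Omega=\mathbb C\setminus(-\infty,0]$. In this section we use analyticity to show that $F$ cannot be close to $\Lambda\lambda^p$ at many well-separated points.

The square root maps $\Omega$ onto the right half-plane, so the Schwarz–Pick inequalities (A2) apply on $\Omega$ with the distance $\rho_\Omega(\lambda,\lambda')=\rho(\sqrt\lambda,\sqrt{\lambda'})$. Put $\mathcal G=-\log\rho_\Omega$. For real $t,t'$, (A4) gives
$$\mathcal G(e^t,e^{t'})=\log\coth\frac{|t-t'|}{4}\ge2e^{-|t-t'|/2}.\tag{6}$$
In particular, $\mathcal G(e^t,e^{t'})>1$ when $|t-t'|\le1$.

DEFINITION 3.1. A point $\lambda_0>0$ is a *near-minimizer* of a nonzero $G\in\mathcal B$ if $\lambda_0^{-p}G(\lambda_0)\le e^p\inf_\lambda\lambda^{-p}G(\lambda)$.

At a near-minimizer we have $G(\lambda_0/2)\ge(2e)^{-p}G(\lambda_0)$. Using concavity as well, we get
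$$G(\lambda_0/2)\ge(1-2p)G(\lambda_0),\qquad\lambda_0G'(\lambda_0)\le2\bigl(G(\lambda_0)-G(\lambda_0/2)\bigr)\le4pG(\lambda_0).\tag{7}$$

LEMMA 3.1. *If $\lambda_0$ is a near-minimizer of $F$ or of some $F_V$, then $\log\lambda_0$ lies in the interval $I=[-qL-3,\ pL+4]$, whose length is $L+7$.*

PROOF. Call the function $G$. Since $G\le F$, we have $G(\lambda_0)\le e^{p+pqL}\lambda_0^p$. The lower bound follows from $G\ge q$ and $(\log q)/p\ge-2\log2$. Since $G'\ge p$, (7) gives $\lambda_0\le4G(\lambda_0)$. Hence $q\log\lambda_0\le\log4+p+pqL$, which gives the upper bound. □

The next lemma turns the difference of two functions in $\mathcal B$ into a bounded analytic function, with constants that do not deteriorate as $p\to0$.

LEMMA 3.2. *Let $G\in\mathcal B$ satisfy $G\le F$ on $(0,\infty)$, and let $\lambda_0$ be a near-minimizer of $G$. Put*
$$\Delta=\frac{F(\lambda_0)-G(\lambda_0)}{pG(\lambda_0)},\qquad w=\sqrt{\lambda/\lambda_0}.$$
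*There is a function $s$, the product of $F-G$ and an analytic function on $\Omega$, such that $|s|\le1$ on $\Omega$ and*
$$s(\lambda_0)\ge\frac{\min\{\Delta,1\}}{300},\qquad|s(\lambda)|\le\frac{w}{(1+w)^2}\,\frac{F(\lambda)-G(\lambda)}{pG(\lambda_0)}\quad\text{for }\lambda>0.$$

PROOF. Let $\kappa=pG(\lambda_0)(1+\Delta)$, and define
$$\Psi_F(\lambda)=\frac{F(\lambda)-F(\lambda_0)}{\kappa(w-1/w)},$$
and $\Psi_G$ in the same way. Both are analytic on $\Omega$ with nonnegative real part. Indeed, in the representation (A1) the term $\lambda$ contributes a positive multiple of $w$. The term $\lambda/(\lambda+\theta)$ contributes a positive multiple of $1/(w+\theta/(\lambda_0w))$.

By (7), $\Psi_G(\lambda_0)=\lambda_0G'(\lambda_0)/\kappa\le4$. Also $\Psi_F(\lambda_0)\le4$, because
$$\lambda_0F'(\lambda_0)\le2\bigl(F(\lambda_0)-G(\lambda_0/2)\bigr)\le2pG(\lambda_0)(\Delta+2)\le4\kappa.$$
Now set
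$$s=\frac23\,\frac{w}{(1+w)^2}\,\frac{F-G}{\kappa(1+\Psi_F)(1+\Psi_G)}.$$
The last inequality of the lemma is clear, and $s(\lambda_0)\ge\Delta/(150(1+\Delta))$ gives the other one.

It remains to bound $s$. Since $(F-G)/\kappa=(w-1/w)(\Psi_F-\Psi_G)+\Delta/(1+\Delta)$, we have
$$\frac32|s|\le\Bigl|\frac{w-1}{w+1}\Bigr|\,\Bigl|\frac1{1+\Psi_G}-\frac1{1+\Psi_F}\Bigr|+\frac{|w|}{|1+w|^2}\le1+\frac12.$$
Here we used $\operatorname{Re}w>0$, and the fact that $1/(1+\Psi_F)$ and $1/(1+\Psi_G)$ lie in the disc with diameter $[0,1]$. □

We measure the distance from optimality by
$$H(\lambda)=\frac1p\log\frac{F(\lambda)}{\Lambda\lambda^p}=\frac2{N_1}\bigl(\Phi(\lambda)-f^*\bigr).$$

LEMMA 3.3. *Let $a\ge12$, and let $\lambda_1,\dots,\lambda_n>0$ satisfy*
$$H(\lambda_i)\le e^{-a}/2,\qquad\sum_{j<i}\mathcal G(\lambda_i,\lambda_j)\le2a\qquad\text{for every }i.$$
*Then $n\le CR$. If $a\le R$, then $n\le Ca\log(eR/a)$.*

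PROOF. The sum of $\mathcal G(\lambda_i,\lambda_j)$ over all ordered pairs $i\ne j$ is at most $4an$. So at least half of the indices satisfy $\sum_{j\ne i}\mathcal G(\lambda_i,\lambda_j)\le8a$. We discard the others, and it suffices to count those that remain. Write $t_j=\log\lambda_j$.

The function $H$ has minimum $0$ and tends to infinity at $0$ and $\infty$. Let $\lambda_-=e^{t_-}$ and $\lambda_+=e^{t_+}$ be the smallest and largest solutions of $H=1$. All $t_j$ lie in $[t_-,t_+]$, and $t_+-t_-\le L+7$ by Lemma 3.1.

Apply Lemma 3.2 with $G=\Lambda\lambda^p$ and with $\lambda_0$ equal to either $\lambda_-$ or $\lambda_+$. Then $\Delta=(e^p-1)/p\ge1$, so $s(\lambda_0)\ge1/300$. Since $w^{1+2p}\le(1+w)^2$ for $w>0$,
$$|s(\lambda_j)|\le\frac{e^{pH(\lambda_j)}-1}{p}\le2H(\lambda_j)\le e^{-a}.$$

We compare $s$ with the Blaschke product
$$\Pi(\lambda)=\prod_j\frac{\sqrt\lambda-\sqrt{\lambda_j}}{\sqrt\lambda+\sqrt{\lambda_j}}.$$
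Let $r=e^{-8a}/2$ and $D_i=\{\lambda:\rho_\Omega(\lambda,\lambda_i)\le r\}$. By (A2), on $D_i$ we have $|s|\le e^{-a}+r\le e^{-a/2}$, and the factors of $\Pi$ with $j\ne i$ have a product of modulus at least $e^{-8a}-r=r$. On $\partial D_i$, therefore,
$$|\Pi|\ge r^2\ge e^{-17a}\ge|s|^{34}.$$
Also, $|\Pi|\to1$ at the boundary of $\Omega$. By the maximum principle, $|s^{34}/\Pi|\le1$ outside the discs $D_i$. The point $\lambda_0$ is outside them, since $1/300>e^{-6}$. Hence $\sum_j\mathcal G(\lambda_0,\lambda_j)\le34\log300<200$, and (6) yields
$$\sum_je^{-|t_j-t_-|/2}\le100,\qquad\sum_je^{-|t_j-t_+|/2}\le100.$$

It follows that at most $200e^{x/2}$ of the $t_j$ lie within distance $x$ of $\{t_-,t_+\}$. The choice $x=(L+7)/2$ covers all of them and gives $n\le CR$.

If $a\le R$, choose $x=2\log a$. This accounts for at most $200a$ points. The others lie in an interval of length at most $7+4\log(R/a)$. By (6) and the hypothesis, a unit interval contains at most $2a+1$ of them. □

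**4. An algorithm for the Behrens–Fisher Problem.** The CLA bounds the problem from below by supporting lines. The CCA uses the rational curves $F_V$ instead.

4.1. *The cutting curves algorithm.* We abbreviate $F_{V_k}$ and $\Phi_{V_k}$ to $F_k$ and $\Phi_k$.

| | Cutting Curves Algorithm (CCA) |
|---|---|
| **Input:** | Tolerance $\varepsilon>0$, $V_0=\{0\}$, $k=1$. |
| **Step 1.** | Find $\lambda_k>0$ with $\Phi_{k-1}(\lambda_k)\le\min\Phi_{k-1}+\varepsilon/2$. |
| **Step 2.** | Solve the EMEP at $\lambda_k$, obtaining $z(\lambda_k)$, $\mu(\lambda_k)$ and $\Phi(\lambda_k)$. |
| **Step 3.** | If $\Phi(\lambda_k)-\Phi_{k-1}(\lambda_k)\le\varepsilon/2$, report $\mu(\lambda_k)$ and stop. |
| **Step 4.** | Otherwise set $V_k=V_{k-1}+\mathbb Rz(\lambda_k)$, increase $k$ by one and return to Step 1. |

Step 1 is a BFP in dimension $k-1$. Its cost is polynomial in $k$ and $\log(N\bar U_1\bar U_2/\varepsilon)$, and does not involve $d$ (Appendix B). The algorithm does not need to know $R$.

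THEOREM 4.1. *For all data and all $0<\varepsilon\le\tilde N/e$, the CCA reports an $\varepsilon$-solution in at most*
$$\min\{d+1,\ C\,\mathcal T(R,m)\}$$
*loops, where $R$, $m$ and $\mathcal T$ are given by (1) and $C$ is an absolute constant.*

PROOF. If the algorithm stops at loop $k$, then Lemmas 2.1 and 2.2 give
$$f(\mu(\lambda_k))\le\Phi(\lambda_k)\le\min\Phi_{k-1}+\varepsilon\le f^*+\varepsilon.$$
If it does not stop, then $z(\lambda_k)\notin V_{k-1}$ by Lemma 2.2. So the points $\lambda_k$ of the nonfinal loops are distinct, and there are at most $d$ such loops.

For the second bound, assume $p\le1/2$ and consider a nonfinal loop $k$. Put
$$g_k=\frac1p\log\frac{F(\lambda_k)}{F_{k-1}(\lambda_k)}=\frac2{N_1}\bigl(\Phi(\lambda_k)-\Phi_{k-1}(\lambda_k)\bigr).$$
By Steps 3 and 1,
$$g_k>\varepsilon/N_1\ge e^{-m}/2,\qquad H(\lambda_k)\le g_k+\varepsilon/N_1\le2g_k.\tag{8}$$
Since $\varepsilon\le N_1$, the point $\lambda_k$ is a near-minimizer of $F_{k-1}$. Apply Lemma 3.2 with $G=F_{k-1}$ and $\lambda_0=\lambda_k$, so that $\Delta\ge g_k$. The resulting function $s$ has double zeros at $\lambda_1,\dots,\lambda_{k-1}$. By (A2),
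$$\min\{g_k,1\}\le300\exp\Bigl(-2\sum_{j<k}\mathcal G(\lambda_k,\lambda_j)\Bigr).\tag{9}$$

We sort the nonfinal loops by the size of $g_k$. If $4g_k>e^{-12}$, then (9) gives $\sum_{j<k}\mathcal G(\lambda_k,\lambda_j)<10$. By (6), a unit interval contains $\log\lambda_k$ for at most 10 such loops. By Lemma 3.1 and (3), their number is at most $10(L+8)\le C\mathcal T(R,m)$.

Every other nonfinal loop belongs to one of the sets
$$J(a)=\{k:e^{-2a}<4g_k\le e^{-a}\},\qquad a=12,24,48,\dots.$$
By (8), $J(a)$ is empty unless $a<m$. For $k\in J(a)$, (8) and (9) give
$$H(\lambda_k)\le e^{-a}/2,\qquad\sum_{j<k}\mathcal G(\lambda_k,\lambda_j)\le a+\tfrac12\log1200\le2a.$$
Thus Lemma 3.3 applies to $J(a)$. With $M=\min\{R,m\}$, the sets with $a\le M$ contain at most
$$C\sum_{j\ge0}2^{-j}M\log(2^jeR/M)\le4CM\log(eR/M)$$
loops in total. If $m>R$, there are at most $1+\log_2(m/R)$ further sets, each of size at most $CR$. Both contributions are $O(\mathcal T(R,m))$. □

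By (2) and (3), the theorem has the following form in the parameters of [3].

COROLLARY 4.1. *The number of loops is at most $C\,\mathcal T((\bar U_1\bar U_2)^{1/4},m)$. In particular, it is at most*
$$C\min\Bigl\{\log(e\bar U_1\bar U_2)\,\log\frac{\tilde N}\varepsilon,\ \ (\bar U_1\bar U_2)^{1/4}\Bigl(1+\log\log\frac{\tilde N}\varepsilon\Bigr)\Bigr\}.$$

Under the null hypothesis, the dependence on the data disappears.

COROLLARY 4.2. *Suppose that the samples are Gaussian with a common mean and arbitrary positive definite covariances, and that $N_1,N_2\ge\max\{2d,12\}$. Then the expected number of loops is at most $C(1+\log\log(\tilde N/\varepsilon))$.*

PROOF. By (3), it suffices to show that $\mathbb ER\le e^2$. If $\mu_0$ is the common mean, then $R\le u_1(\mu_0)^{k_1}u_2(\mu_0)^{k_2}$ with $k_i=N_i/(4\tilde N)$. The two factors are independent. By the distribution of Hotelling's statistic, $1/u_i(\mu_0)$ is Beta$(\beta_i,d/2)$ with $\beta_i=(N_i-d)/2$.

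Since $\tilde N\ge\max\{d,6\}$, we have $k_id\le N_i/4$ and $\beta_i-k_i-1\ge N_i/8$. The bound $(\log\Gamma)''(x)\le1/(x-1)$ for $x>1$ now gives
$$\log\mathbb E\,u_i(\mu_0)^{k_i}=\int_0^{k_i}\!\!\int_0^{d/2}(\log\Gamma)''(\beta_i-x+y)\,dy\,dx\le\frac{k_id}{2(\beta_i-k_i-1)}\le1.\qquad\square$$

4.2. *Comparison with the CLA.* After $k$ loops, the CLA minimizes $\frac{N_1}2\log u_1+\frac{N_2}2\log u_2$ over a polygon. The polygon is defined by $u_1,u_2\ge1$ and by $k$ cuts of the form $p\lambda_ju_1+qu_2\ge F(\lambda_j)$. The CLA can stop only if this minimum is at least $f^*-\varepsilon$. The following example, built on the classical Padé approximant of the square root, shows that such a certificate can be very long.

PROPOSITION 4.1. *Let $N_1=N_2$, $n=2d+2$, $\delta=(1,\dots,1)^T$, and*
$$S_1=\tfrac12\operatorname{diag}\bigl(\sin^2(\pi j/n)\bigr)_{j=1}^d,\qquad S_2=\tfrac12\operatorname{diag}\bigl(\cos^2(\pi j/n)\bigr)_{j=1}^d.$$
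*If $\varepsilon\ge N4^{-n}$, the CLA needs at least $\frac18\sqrt{N/\varepsilon}-1$ loops. For $\varepsilon=N4^{-n}$, this number is $4^d/2-1$.*

PROOF. With $w=\sqrt\lambda$ and $s=((1-w)/(1+w))^n$, we have
$$\frac{F(\lambda)}w=\frac1{2w}+\frac w2+\sum_{j=1}^d\frac{w\sec^2(\pi j/n)}{w^2+\tan^2(\pi j/n)}=\frac n2\,\frac{1+s}{1-s}.$$
The second equality holds because both sides are odd rational functions with the same principal parts at all poles, including $\infty$. Thus $\Lambda=n/2$. For $|\log\lambda|\le1$ we have $0\le s\le4^{-n}$, so $F(\lambda)\le\Lambda e^{3\varepsilon/N}\sqrt\lambda$.

After $k$ loops, some interval $[\lambda_ce^{-\kappa/2},\lambda_ce^{\kappa/2}]\subset[1/e,e]$ with $\kappa=2/(k+1)$ has no $\lambda_j$ in its interior. Write the chord of $F$ over this interval as $(\lambda u_1+u_2)/2$. By concavity, this line lies above $F$ outside the interval, so $(u_1,u_2)$ belongs to the polygon. Evaluating the chord at $\lambda_c$ gives
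$$\sqrt{u_1u_2}\le\frac{\lambda_cu_1+u_2}{2\sqrt{\lambda_c}}\le\frac{\Lambda e^{3\varepsilon/N}}{\cosh(\kappa/4)}.$$
Stopping therefore requires $\kappa^2/48\le\log\cosh(\kappa/4)\le5\varepsilon/N$, and hence $k+1\ge\frac18\sqrt{N/\varepsilon}$. □

**5. A lower bound for all algorithms based on the EMEP.** We now show that Theorem 4.1 is sharp, even for algorithms that are given all the data except one covariance matrix. In this section $p\in(0,1)$ is arbitrary.

DEFINITION 5.1. An *EMEP-based algorithm* is a deterministic procedure that knows $d$, $N_1$, $N_2$, $\varepsilon$, $\bar X$, $\bar Y$, $S_2$, $\bar U_1$ and $\bar U_2$, and learns about $S_1$ only through adaptive queries. A query prescribes a multiplier $\lambda>0$, a level $u_1\in(1,\bar U_1)$, or a level $u_2\in(1,\bar U_2)$. The answer consists of the corresponding $\lambda$, the vector $\mu(\lambda)$, and the values of $u_1$ and $u_2$ there. The algorithm may perform any computation between queries and may report any vector.

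At the excluded levels the solution of the EMEP is $\bar X$ or $\bar Y$, which are known. The CLA and the DA are EMEP-based. So is the CCA, because $\mu(\lambda)$ determines both $z(\lambda)$ and $A_1z(\lambda)$.

THEOREM 5.1. *There are absolute constants $c>0$ and $R_0$ with the following property. Let $d\ge5$, $N_1,N_2>d$, $\bar R\ge R_0$ and $m=\log(\tilde N/\varepsilon)\ge10$. Every EMEP-based algorithm that reports an $\varepsilon$-solution for all data with $\bar U_1\bar U_2\le\bar R^4$ makes at least*
$$c\,\min\{d,\ \mathcal T(\bar R,m)\}$$
*queries on some such data.*

5.1. *Reduction to a game on functions.* Fix $c_0,c_1>0$ and $\bar U_1,\bar U_2>1$. Let $\mathcal E$ be the set of all $E\in\mathcal B$ such that
$$E(\lambda)=c_0+c_1\bar U_1\lambda+o(\lambda)\quad(\lambda\to0),\qquad E(\lambda)=c_1\lambda+c_0\bar U_2+o(1)\quad(\lambda\to\infty).$$
In view of (5), we consider the following game. A query prescribes the value of $\lambda$, of $E'(\lambda)$, or of $E(\lambda)-\lambda E'(\lambda)$. The answer is the triple $(\lambda,E(\lambda),E'(\lambda))$, which is unique by strict concavity. The adversary answers the $k$th query according to a function $E_k\in\mathcal E$ that agrees with all earlier answers.

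The adversary *wins in $T$ rounds* if, whatever the $T$ queries, two conditions hold. First, $E_T(\lambda)\ge\lambda^p$ for all $\lambda>0$. Second, some $E^\dagger\in\mathcal E$ agrees with all the answers and satisfies $E^\dagger(\lambda)<e^{-2\varepsilon/N}\lambda^p$ at some point.

LEMMA 5.1. *Suppose that the adversary wins in $T$ rounds and that $d\ge2T+3$. Then no EMEP-based algorithm with fewer than $T$ queries reports an $\varepsilon$-solution for all data with the given $\bar U_1,\bar U_2$.*

PROOF. Replace each $E(\lambda)$ by $(q/c_0)E(pc_0\lambda/(qc_1))$. This relabels the queries and replaces $\lambda^p$ by $\Lambda_0\lambda^p$ for a constant $\Lambda_0$. Each function now has the form
$$E(\lambda)=q+p\lambda+\int\frac\lambda{\lambda+\theta}\,\nu(d\theta),\qquad\int d\nu=q(\bar U_2-1),\qquad\int\frac{d\nu}\theta=p(\bar U_1-1).$$
Give the algorithm $\bar Y=0$, $S_2=qI$, and a fixed $\bar X=\delta$ with $\|\delta\|^2=q(\bar U_2-1)$.

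Consider such an $E$, points $\lambda_1,\dots,\lambda_k$ with $k\le T$, and one more point $\lambda^\dagger$. By (A3), some measure with at most $d$ atoms $\theta_i$, of masses $\nu_i$, gives the same integrals as $\nu$ to the functions
$$1,\qquad1/\theta,\qquad(\theta+\lambda^\dagger)^{-1},\qquad(\theta+\lambda_j)^{-1},\qquad(\theta+\lambda_j)^{-2}\qquad(j\le k).$$
Take $A_1=\operatorname{diag}(\theta_i)$, $A_2=I$ and mean difference $(\sqrt{\nu_i})_i$, adding atoms of zero mass if needed. These statistics come from actual samples, because $N_1,N_2>d$. They have the prescribed $\bar U_1,\bar U_2$. Their dual function agrees with $E$ at $\lambda^\dagger$, and to first order at each $\lambda_j$.

The inner products among $\delta,z(\lambda_1),\dots,z(\lambda_k)$ are the integrals of $1$, $(\theta+\lambda_j)^{-1}$ and $(\theta+\lambda_i)^{-1}(\theta+\lambda_j)^{-1}$. By partial fractions, they depend only on $\bar U_2$ and the values $E(\lambda_j),E'(\lambda_j)$. So we can rotate these data until the mean difference and the vectors $\mu(\lambda_j)=\lambda_jz(\lambda_j)$ coincide with those already shown to the algorithm.

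We do this with $E_k$ to answer the $k$th query. At the end we do it with $E^\dagger$, taking for $\lambda^\dagger$ the point in the winning condition. The result is a data set on which all the answers are correct and $f^*<\frac N2\log\Lambda_0-\varepsilon$.

Let $\hat\mu$ be the reported vector. The value $u_2(\hat\mu)$ does not depend on $S_1$. If it lies in $(1,\bar U_2)$, we use the spare round to query this level. In all cases $f(\hat\mu)\ge f(\mu)$, where $\mu$ is one of the answers, or $\bar X$, or $\bar Y$. For such $\mu$, the line $p\lambda u_1(\mu)+qu_2(\mu)$ is a tangent or the asymptote of the concave function $E_T$. It therefore lies above $\Lambda_0\lambda^p$. At $\lambda=u_2(\mu)/u_1(\mu)$ this gives $f(\mu)\ge\frac N2\log\Lambda_0$. So $\hat\mu$ is not an $\varepsilon$-solution. □

5.2. *A family of nearly flat likelihoods.* From now on $\bar R$ exceeds a sufficiently large absolute constant. Put
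$$\alpha=2/\bar R^2,\qquad\sigma=500\alpha,\qquad n=2\lfloor1/(24\sqrt\sigma)\rfloor,$$
so that $\bar R/400\le n\le\bar R$. We start from the function
$$\phi_0(\lambda)=p\log(1+q\alpha/\lambda)+q\log(1+p\alpha\lambda),$$
and flatten it by a factor that is analytic off the segment $\Gamma=[-1/\sigma,-\sigma]$.

The map
$$w=\sqrt{(\lambda+\sigma)/(1+\sigma\lambda)}$$
sends the complement of $\Gamma$ in the Riemann sphere conformally onto the right half-plane. For real $\lambda\notin\Gamma$ we also use the coordinate $y=\log w$. With $\bar y=\frac12\log(1/\sigma)$, the half-line $\lambda>0$ corresponds to $|y|<\bar y$. The *tails* $(-\sigma,0)$ and $(-\infty,-1/\sigma)$ correspond to $|y|>\bar y$.

Let $\mathcal A$ be the set of real rational functions of $w$ that are bounded in the right half-plane, with the supremum norm. They are real on the tails. For real $v$, let
$$b_v=\frac{e^v-w}{e^v+w}=\tanh\frac{v-y}2\in\mathcal A,\qquad\|b_v\|=1.$$
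Put $y_i=(2i-n-1)/n$ for $1\le i\le n$, and $P=\prod_ib_{y_i}$. Since $n$ is even and the nodes are symmetric, $P$ is an even function of $y$. Its value $P_0$ at $y=\pm\bar y$ is at least $1-2en\sqrt\sigma\ge1/2$.

Let $x=P/P_0$. Then $\|x\|\le2$, $x=1$ at $\lambda=0$ and $\lambda=\infty$, and $1\le x\le2$ on the tails. For $\gamma,\omega\in\mathcal A$, define
$$h_\gamma=1-(1-x)^2(1+\gamma)=x(2-x)-(1-x)^2\gamma,\qquad E_{\gamma,\omega}=\lambda^p\exp(\phi_0h_\gamma^2-pq\,\omega).$$
Note that $E_{\gamma,0}\ge\lambda^p$ on $(0,\infty)$.

LEMMA 5.2. *Suppose that $\|\gamma\|\le1/2$, $\|\omega\|\le1$, and $\omega$ vanishes to second order at $\lambda=0$ and $\lambda=\infty$. Then $E_{\gamma,\omega}\in\mathcal E$, for constants $c_0,c_1,\bar U_1,\bar U_2$ that do not depend on $\gamma,\omega$ and satisfy $\bar U_1\bar U_2\le\bar R^4$.*

PROOF. Write $h=h_\gamma$. Then $\|h\|\le15$, and $-1/2\le h\le1$ on the tails. Consider the harmonic function
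$$\psi=\operatorname{Im}(p\log\lambda+\phi_0h^2-pq\,\omega)$$
in the upper half-plane. Its boundary values are as follows.

- On $(0,\infty)$, $\psi=0$.
- On the tails, $\operatorname{Im}\phi_0\in\{-p\pi,0,q\pi\}$, $h^2\in[0,1]$ and $\omega$ is real. Hence $\psi\in[0,\pi]$.
- On $\Gamma$, $|\phi_0|\le2pq\alpha(|\lambda|+1/|\lambda|)\le pq/125$. Hence $|\psi-p\pi|\le pq(225/125+1)<\pi\min\{p,q\}$, and again $\psi\in[0,\pi]$.

At the points $0$, $\infty$, $-q\alpha$ and $-1/(p\alpha)$, the real part of $\phi_0$ grows only logarithmically, while $h^2$ is analytic and real on the real axis. So $\psi$ is bounded. By the maximum principle $0\le\psi\le\pi$, that is, $\operatorname{Im}E_{\gamma,\omega}\ge0$ in the upper half-plane.

Next, $h^2-1$ and $\omega$ vanish to second order at $0$ and $\infty$. Thus $E_{\gamma,\omega}$ has the same two-term expansions at these points as
$$\lambda^pe^{\phi_0}=(\lambda+q\alpha)^p(1+p\alpha\lambda)^q.$$
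By (A1), $E_{\gamma,\omega}\in\mathcal B$. The expansions give $c_0=(q\alpha)^p$, $c_1=(p\alpha)^q$ and
$$\bar U_1=\frac{c_0}{c_1}\,\frac{p(1+q^2\alpha^2)}{q\alpha},\qquad\bar U_2=\frac{c_1}{c_0}\,\frac{q(1+p^2\alpha^2)}{p\alpha}.$$
Both exceed one, by strict concavity of $\lambda^pe^{\phi_0}$, and $\bar U_1\bar U_2\le4/\alpha^2=\bar R^4$. □

5.3. *The adversary.* The adversary always answers according to functions $E_{\gamma,0}$. Let $\gamma$ be its final choice. Let $B$ be a product of factors $b_v$ that vanishes at all the answered points, and take
$$E^\dagger=E_{\gamma,\omega},\qquad\omega=(b_{-\bar y}\,b_{\bar y}\,B)^2.$$
This function agrees with all the answers. For $|y|\le\bar y-1$ we have $\omega\ge\tanh^4(1/2)B^2\ge B^2/25$. Since $2\varepsilon/N=2pqe^{-m}$, the adversary wins if
$$\frac{B^2}{25}-\frac{\phi_0h_\gamma^2}{pq}>2e^{-m}\qquad\text{at some point with }|y|\le\bar y-1.\tag{10}$$

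At moderate accuracy, the adversary need not adapt.

LEMMA 5.3. *If $10\le m\le n/e^2$ and $T\le\frac m{10}(\log(n/m)-1)$, then the adversary wins in $T$ rounds.*

PROOF. Use $\gamma=0$ throughout, and let $B$ have one factor for each answer. Put $\ell=\log(n/m)-1$, so that $1\le\ell\le\bar y-1$. For $|y|\le\ell$, (A4) gives
$$|P|\le\exp(-2ne^{-\ell-1})=e^{-2m},$$
so $|h_0|\le6e^{-2m}$. On this range $\sigma\le\lambda\le1/\sigma$, so $\phi_0\le pq\alpha(\lambda+1/\lambda)\le pq$.

By (A4), the average of $-\log B^2$ over $|y|\le\ell$ is at most $\pi^2T/(2\ell)\le m/2$. At some point of this interval, the left side of (10) is therefore at least $e^{-m/2}/25-36e^{-4m}$. This exceeds $2e^{-m}$ for $m\ge10$. □

At high accuracy, the adversary maintains $n$ global optima and moves them away from the queries.

LEMMA 5.4. *There is an absolute constant $C_1$ such that, if $K\ge1$ is an integer, $m\ge ne^{C_1K}$ and $T\le nK$, then the adversary wins in $T$ rounds.*

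PROOF. The *nominal point* of a query is the value of $\lambda$ that would answer it for the function $\lambda^p$. Let $\tilde y_k$ be the $y$-coordinate of the nominal point of query $k$. Put $\eta=e^{-3n}/(2nK)$, $\gamma_0=0$ and $B_0=1$.

In round $k$ the adversary sets $\gamma_k=\gamma_{k-1}\pm\eta B_{k-1}^2$, with the sign chosen so that
$$|h_{\gamma_k}|\ge\eta(1-x)^2B_{k-1}^2\qquad\text{at }\tilde y_k.\tag{11}$$
It answers according to $E_{\gamma_k,0}$. If $\hat y_k$ is the coordinate of the answer, it sets $B_k=B_{k-1}b_{\tilde y_k}b_{\hat y_k}$. Later changes to $\gamma$ vanish to second order at $\tilde y_k$ and $\hat y_k$. So all answers remain valid, and (11) holds for the final function $h=h_{\gamma_T}$. Also $\|\gamma_T\|\le e^{-3n}/2$.

First, we show that $h$ has a zero $\zeta_i$ with $|\zeta_i-y_i|<1/(2n)$ for every $i$. For $|y|\le1$ we have $|x|\le2\tanh^n(1)\le1/2$. From each of the points $y_i\pm1/(2n)$, the $j$th nearest node is at distance at least $j/(2n)$. Since $\tanh(u/2)\ge u/3$ on $[0,2]$, at these points
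$$|x|\ge n!/(6n)^n\ge e^{-3n}.$$
There $|x(2-x)|>(1-x)^2|\gamma_T|$, so $h$ has the sign of $x$. This sign changes at $y_i$, and the claim follows.

Second, we show that for each zero $\zeta=\zeta_i$ and each $k$,
$$|b_{\hat y_k}(\zeta)|\ge|b_{\tilde y_k}(\zeta)|/4.\tag{12}$$
This is clear if the query prescribes $\lambda$, or if $|\hat y_k-\zeta|\ge1$. In the remaining case, we use the coordinate $t=\log\lambda$. Let $\tilde t,\hat t,t_\zeta$ correspond to $\tilde y_k,\hat y_k,\zeta$. We have $0<dy/dt\le1/2$ everywhere. Since $\sigma$ is small, $\hat t$ and $t_\zeta$ lie in $[-5,5]$, and $dy/dt\ge1/4$ on this interval.

Regard $\phi=\phi_0h^2$ as a function of $t$. It is bounded by $Cpq\alpha$ on the rectangle $|\operatorname{Re}t|\le6$, $|\operatorname{Im}t|\le1$. By Cauchy's estimate, $|\phi''|\le pq/20$ on $[-5,5]$ for large $\bar R$. As $\phi(t_\zeta)=\phi'(t_\zeta)=0$, with $\xi=|\hat t-t_\zeta|\le10$ we obtain
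$$|\phi(\hat t)|\le pq\xi/4,\qquad|\phi'(\hat t)|\le pq\xi/20.$$
For $E=\lambda^pe^\phi$ we have $E'=\lambda^{-q}e^\phi(p+\phi')$ and $E-\lambda E'=\lambda^pe^\phi(q-\phi')$. According to the type of the query, therefore,
$$q(\hat t-\tilde t)=\phi(\hat t)+\log\bigl(1+\phi'(\hat t)/p\bigr)\qquad\text{or}\qquad p(\tilde t-\hat t)=\phi(\hat t)+\log\bigl(1-\phi'(\hat t)/q\bigr).$$
In both cases $|\hat t-\tilde t|\le\xi$. Hence $|\tilde y_k-\zeta|\le\xi\le4|\hat y_k-\zeta|$, and (12) follows from the concavity of $\tanh$ on $[0,\infty)$.

Third, we select a zero that the queries have neglected. Say that round $k$ is *aimed at* $i$ if $|\tilde y_k-y_i|<1/n$. Each round is aimed at no more than one index. Put $e_{ki}=-\log|b_{\tilde y_k}(\zeta_i)|$. If round $k$ is not aimed at $i$, then $|\tilde y_k-\zeta_i|\ge|\tilde y_k-y_i|/2$. By (A4), the sum of $e_{ki}$ over all such $i$ is at most
$$2\sum_{j\ge1}\log\coth\frac j{4n}\le\pi^2n<10n.$$
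By Markov's inequality, there is an index $i$ with two properties: at most $2K$ rounds are aimed at $i$, and the sum of $e_{ki}$ over the other rounds is at most $20T$. Fix this $i$ and write $\zeta=\zeta_i$.

Finally, we bound $\ell_k=-\log|B_k(\zeta)|$. By (12),
$$\ell_k\le\ell_{k-1}+2e_{ki}+\log4.\tag{13}$$
Suppose that round $k$ is aimed at $i$, and put $\beta=|B_{k-1}(\zeta)|$ and $r=|b_{\tilde y_k}(\zeta)|$. If $r<\beta/2$, then $|B_{k-1}(\tilde y_k)|\ge\beta/2$ by (A2). In that case, (A2) for $h/15$ and (11) give
$$15r\ge|h(\tilde y_k)|\ge\eta\beta^2/16.$$
So $r\ge\eta\beta^2/240$ in either case, and (13) becomes
$$\ell_k\le5\ell_{k-1}+2\log(240/\eta)+\log4.$$
Combining the two kinds of rounds, we obtain
$$\ell_T\le5^{2K}\bigl(40T+T\log4+4K\log(240/\eta)\bigr)\le C\,25^KnK^2.$$
For a suitable $C_1$, this gives $2\ell_T+\log50<ne^{C_1K}\le m$. Since $h(\zeta)=0$, condition (10) holds at $\zeta$ with $B=B_T$. □

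PROOF OF THEOREM 5.1. We claim that the adversary wins in $T$ rounds whenever $T\le c\,\mathcal T(n,m)$.

- For $m\le n/e^2$, this is Lemma 5.3.
- For $m\ge ne^{C_1}$, it is Lemma 5.4 with $K=\lfloor\log(m/n)/C_1\rfloor$.
- In between, $\mathcal T(n,m)\le Cn$. A win for one value of $m$ is a win for all larger values, so Lemma 5.3 with $n/e^2$ in place of $m$ suffices.

Next, $\mathcal T(n,m)\ge\mathcal T(\bar R,m)/400$, and $c\,\mathcal T(n,m)\ge1$ for large $\bar R$ by (3). Apply Lemmas 5.1 and 5.2 with
$$T=\min\bigl\{\lfloor(d-3)/2\rfloor,\ \lfloor c\,\mathcal T(n,m)\rfloor\bigr\}.$$
This number is at least a constant multiple of $\min\{d,\mathcal T(\bar R,m)\}$. □

Together with (2), Theorems 4.1 and 5.1 determine the complexity.

COROLLARY 5.1. *Under the assumptions of Theorem 5.1, the least worst-case number of EMEPs needed to find an $\varepsilon$-solution is of exact order*
$$\min\bigl\{d,\ \min\{\bar R,m\}\,(1+|\log(\bar R/m)|)\bigr\}.$$
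*This holds over the data with $\bar U_1\bar U_2\le\bar R^4$, and also over the data with $LR\le4\tilde N\log\bar R$. The CCA attains this order in both classes.*

REMARK 5.1. Regarding the question in [3], no bound that depends only on the relative accuracy $\varepsilon/\tilde N$ can hold in the worst case, for the CLA or for any other EMEP-based algorithm. By Corollary 4.2, such a bound does hold for the CCA on average under the null hypothesis.

REMARK 5.2. Theorem 5.1 counts EMEPs. It is not a lower bound on the arithmetic cost of methods that work directly with the entries of $S_1$, and it does not cover randomized algorithms.

## APPENDIX A: FACTS FROM ANALYSIS

**(A1)** The class $\mathcal B$ of complete Bernstein functions consists of the functions
$$G(\lambda)=c_0+c_1\lambda+\int_{(0,\infty)}\frac\lambda{\lambda+\theta}\,\nu(d\theta),$$
where $c_0,c_1\ge0$ and $\nu$ is a positive measure with $\int(1+\theta)^{-1}\nu(d\theta)<\infty$. A nonnegative function on $(0,\infty)$ belongs to $\mathcal B$ if and only if it has a finite limit at $0$ and continues analytically to the upper half-plane with nonnegative imaginary part ([14], Theorem 6.2). In particular, $\lambda^p\in\mathcal B$ for $0<p<1$.

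**(A2)** On the right half-plane, let $\rho(w,v)=|w-v|/|w+\bar v|$. If $s$ is analytic there and $|s|\le1$, then
$$\bigl||s(w)|-|s(v)|\bigr|\le\rho(w,v).$$
If, in addition, $s$ vanishes at $v_1,\dots,v_k$, counted with multiplicity, then $|s(w)|\le\prod_j\rho(w,v_j)$. Both statements follow from the Schwarz–Pick lemma ([8], Chapter I).

**(A3)** Given a positive measure and $k$ real integrable functions, there is a positive measure with at most $k$ atoms, on the same space, that gives these functions the same integrals. This is the Richter–Tchakaloff theorem ([15], Theorem 1.24).

**(A4)** For $u>0$, $\log\coth(u/2)=2\sum_{j\text{ odd}}e^{-ju}/j$. Hence $\log\coth(u/2)\ge2e^{-u}$ and $\int_0^\infty\log\coth(u/2)\,du=\pi^2/4$.

## APPENDIX B: SOLVING THE PROJECTED PROBLEM

Let $\dim V=k$. By Lemma 2.2, $F_V$ is a ratio of polynomials of degrees at most $k+1$ and $k$. Their coefficients can be computed from $Z^TA_1Z$, $Z^TA_2Z$ and $Z^T\delta$. The stationary points of $\Phi_V$ solve $\lambda F_V'=pF_V$, so they are roots of a nonzero polynomial of degree at most $2k+1$. This is the count of [5] for the projected samples.

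Projection does not increase $\bar U_1$ or $\bar U_2$, so by Lemma 2.1 the minimizers lie in $[1/\bar U_1,\bar U_2]$. Since $0\le\lambda F_V'/F_V\le1$, the function $\Phi_V$ is $N/2$-Lipschitz in $\log\lambda$. To carry out Step 1, it therefore suffices to locate each root in this interval within a factor $e^{\varepsilon/N}$, and to keep the best of these points. Bisection with Sturm sequences does so in a number of operations polynomial in $k$ and $\log(N\bar U_1\bar U_2/\varepsilon)$.

Updating the projected matrices costs $O(kd)$ operations per loop. If $S_1$ and $S_2$ are first diagonalized simultaneously, as in [3], then Step 2 costs $O(d)$ operations.
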